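\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\te}{{\theta}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\bbN}{{\mathbb N}}
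\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\brF}{{\bar F}}
\newcommand{\bfr}{{\mathbf r}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Exact asymptotics for nonconventional sums]{Edgeworth expansions and
exact large deviations for nonconventional sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 60F10 Secondary: 37D35, 60J05}
\keywords{nonconventional setup, Edgeworth expansion, Cram\'er's theorem,
Bahadur--Rao theorem, cluster expansion.}

\begin{abstract}\noindent
We find the asymptotics of the moment generating function of the
``nonconventional'' sums $S_N=\sum_{n=1}^NF(X(n),X(2n),...,X(\ell n))$ in a
fixed complex neighborhood of the origin. The process $X(n)$ may be generated
by a Doeblin Markov chain, or by a hyperbolic dynamical system with a Gibbs
measure, and $F$ is bounded and H\"older continuous in the symbolic metric. We
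prove that $Ee^{zS_N}=\exp(N\Pi(z)+\Psi(z,N)+o(1))$, where $\Pi$ and $\Psi$ are
analytic in $z$. For ordinary sums such a formula comes from a transfer
operator and $\Psi$ does not depend on $N$. Here $\Psi$ is a continuous function
of $N$ in the $Q$-adic topology, $Q=\operatorname{lcm}(1,...,\ell)$, and in
general it is not even periodic. We deduce Cram\'er's theorem in the whole range
$o(N)$ and, under arithmetic conditions of the usual type, Edgeworth expansions
of all orders and large deviations with the exact prefactor. Versions for
polynomial times are obtained, as well.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The Berry--Esseen inequality is the first of several classical refinements of
the central limit theorem. Edgeworth expansions identify the error of the normal
approximation to any order, Cram\'er's theorem describes its relative error for
deviations of size $o(N)$, and the Bahadur--Rao theorem gives the exact
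asymptotics of deviations of size $N$ (see Ch. XVI in \cite{Fe} and \cite{BR}).
For an additive functional $S_N$ of a well mixing Markov chain or dynamical
system all of them rest on the formula
\begin{equation}\label{1.1}
Ee^{zS_N}=\exp\big(N\Pi(z)+\Psi(z)+o(1)\big),
\end{equation}
valid for small complex $z$, where $e^{\Pi(z)}$ is the leading eigenvalue of a
transfer operator (see \cite{HH} and \cite{FL}).

Nonconventional sums
\begin{equation}\label{1.2}
S_N=\sum_{n=1}^NF\big(X(q_1(n)),...,X(q_\ell(n))\big)
\end{equation}
come from the theory of multiple recurrence \cite{Fur}, the basic case being
$q_j(n)=jn$. The central limit theorem for them was proved in \cite{Ki} and
\cite{KV1}. Their summands are nonstationary and dependent at arbitrarily long
range, and $Ee^{zS_N}$ is not given by the powers of a transfer operator. The
finer theory was therefore built by other means. Hafouta and Kifer \cite{HK1}
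used martingales to obtain convergence rates, at best $N^{-1/10}\ln N$ for
dependent $X(n)$, and they characterized positivity of the limiting variance.
Stein's method gave the rate $N^{-1/2}\ln^2N$ in \cite{Ha1}. In \cite{Ha2} the
$k$-th cumulant of $S_N$ was bounded by $NC^k(k!)^{1+\gam}$ with $\gam\geq1$,
which yields moderate deviations in a restricted range but does not make the
series for $\ln Ee^{zS_N}$ converge. The leading term in the local limit theorem
was found in \cite{HK2}, \cite{HK3} and \cite{Ha3}. Large deviations on the
logarithmic scale were studied in \cite{KV2} and \cite{CCGR}, where the case
$q_j(n)=jn$ is treated for independent $X(n)$.

In this paper we obtain the nonconventional counterpart of (\ref{1.1}). For
$q_j(n)=jn$ and any $A>0$ we show that on a disc which does not depend on $N$,
\begin{equation}\label{1.3}
Ee^{zS_N}=\exp\big(N\Pi(z)+\Psi(z,N)+O(N^{-A})\big),
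\end{equation}
where the $k$-th Taylor coefficient of $\Psi(\cdot,N)$ has period $Q^{k-1}$ in
$N$ and $Q=\operatorname{lcm}(1,...,\ell)$. We also estimate $Ee^{zS_N}$ far from
the real axis. Together these results carry all the theorems listed above over
to nonconventional sums. Their form changes, however. The Edgeworth polynomials
depend periodically on $N$, and the constant in the Bahadur--Rao theorem becomes
an almost periodic function of $N$. An example shows that this cannot be
avoided. As far as we know, neither Edgeworth expansions nor exact large
deviations were available for nonconventional sums generated by Markov chains or
dynamical systems.

We express $X(n)$ through independent random variables and apply the cluster
expansion of Koteck\'y and Preiss \cite{KP}. The idea of proving analyticity by
combining such a coding with a cluster expansion appears in the work of Ott
\cite{Ott} on the Ising model. When the $X(n)$ are independent, cumulant bounds
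as in our Theorem \ref{thm2.2} follow from the results on dependency graphs in
\cite{FMN}. To estimate characteristic functions we adapt the method by which
\cite{HK1} reduces positivity of the variance to a question about $\ell$
independent copies of the process. The final passage to distributions is
classical (see \cite{Fe}, \cite{BR}, \cite{FMN} and \cite{FL}).

Section \ref{sec2} contains the setup and the statements. The cluster expansion
is constructed in Section \ref{sec3}, formula (\ref{1.3}) is proved in Section
\ref{sec4}, and the limit theorems are proved in Section \ref{sec5}. In Section
\ref{sec6} we verify our assumption for Markov chains and Gibbs measures,
identify the arithmetic conditions, work out an example and consider nonlinear
$q_j$'s.

\section{Preliminaries and main results}\label{sec2}

\subsection{Setup and assumptions}

Let $\om=\{\om_m\}_{m\in\bbZ}$ be independent identically distributed (i.i.d.)
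random elements, called innovations, and put $\cF_B=\sig\{\om_m:m\in B\}$. Let
$\cA$ be a standard Borel space. Let $\xi_m\in\cA$ and $\tau_m\in\{0,1,...\}$ be
obtained by applying fixed measurable maps to the shifted sequence
$\{\om_{m+i}\}_{i\in\bbZ}$. Set
\[
X(m)=\{\xi_{m+i}\}_{i\in\bbZ}\in\cA^{\bbZ},
\]
denote the distribution of $X(0)$ by $\mu$, and let
$F:(\cA^\bbZ)^\ell\to\bbR$ be measurable.

\begin{assumption}\label{ass2.1}
There are $K\geq1$ and $\te\in(0,1)$ with the following properties.

(i) For all integers $r\geq0$ and measurable $D\subset\cA$,
\[
\{\tau_m\leq r,\ \xi_m\in D\}\in\cF_{[m-r,m+r]}\quad\mbox{and}\quad
P(\tau_m>r)\leq K\te^r.
\]

(ii) $|F|\leq K$, and $|F(x_1,...,x_\ell)-F(y_1,...,y_\ell)|\leq K\te^k$
whenever $k\geq0$ and, for each $j$, the sequences $x_j$ and $y_j$ agree at all
places $|i|<k$.
\end{assumption}

Condition (i) says that $\xi$ is a finitary factor of an i.i.d. sequence whose
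coding radius has an exponential tail. We show in Section \ref{sec6.1} that the
assumption covers arbitrary bounded measurable functions of $\ell$ states of a
stationary Doeblin chain. It also covers H\"older functions for mixing subshifts
of finite type, Axiom A diffeomorphisms and expanding maps with Gibbs measures.
These are the main examples in \cite{KV1} and \cite{HK1}. The abstract mixing
conditions of those papers are of a different kind, and we make no claim under
them alone.

We define $S_N$ by (\ref{1.2}), denote its $k$-th cumulant by $\ka_k(S_N)$, and
write
\[
M_N(z)=Ee^{zS_N},\quad M_0=1,\quad \brF=\int Fd(\mu\times\cdots\times\mu).
\]
The letters $C$ and $c$ denote positive constants which do not depend on $N$ and
may change from line to line.

\subsection{Statement of main results}

Assumption \ref{ass2.1} is in force throughout. Our first result needs no growth
conditions on the $q_j$'s.

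\begin{theorem}\label{thm2.2}
Let $q_1,...,q_\ell:\bbN\to\bbZ$ be injective. There exists $\rho>0$, depending
only on $\ell,K$ and $\te$, such that for all $N\geq1$ and complex $|z|\leq\rho$,
\[
M_N(z)\neq0\quad\mbox{and}\quad|\ln M_N(z)-\ln M_{N-1}(z)|\leq1.
\]
In particular, $|\ka_k(S_N)|\leq k!\rho^{-k}N$ for all $k\geq1$.
\end{theorem}

In the remaining statements of this section $q_j(n)=jn$ and
$Q=\operatorname{lcm}(1,...,\ell)$.

\begin{theorem}\label{thm2.3}
There exist $C_0>1$, real numbers $p_k$ and functions $\psi_k:\bbN\to\bbR$ of
period $Q^{k-1}$ such that for all $k,N\geq1$ we have
$|p_k|+|\psi_k(N)|\leq C_0^k$ and
\begin{equation}\label{2.1}
\Big|\frac{\ka_k(S_N)}{k!}-Np_k-\psi_k(N)\Big|\leq C_0^k\exp(-NC_0^{-k}).
\end{equation}
Moreover, $p_1=\brF$. Set $\Pi(z)=\sum_{k\geq1}p_kz^k$ and
$\Psi(z,N)=\sum_{k\geq1}\psi_k(N)z^k$. Then for every $A>0$, uniformly in
$|z|\leq\rho_A=\frac12C_0^{-A-1}$,
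\begin{equation}\label{2.2}
\ln M_N(z)=N\Pi(z)+\Psi(z,N)+O(N^{-A}).
\end{equation}
\end{theorem}

Thus $\Psi(z,\cdot)$ extends to a continuous function on the $Q$-adic integers.
The limiting variance is $\sig^2=2p_2$, and $\Var S_N=N\sig^2+O(1)$.

To state the arithmetic conditions take, as in \cite{HK1}, independent copies
$\om^{(1)},...,\om^{(\ell)}$ of $\om$ with the corresponding processes
$X^{(j)}$, and consider the stationary sequence
\[
Z_n=F\big(X^{(1)}(n),X^{(2)}(2n),...,X^{(\ell)}(\ell n)\big),\quad n\in\bbZ.
\]
Let $Z_n^{j,x}$ be the value of $Z_n$ after the single innovation $\om^{(j)}_x$
is replaced by an independent copy. Put
\begin{equation}\label{2.3}
H_{j,x}=\sum_{n\in\bbZ}(Z_n-Z_n^{j,x})\quad\mbox{and}\quad
\al(t)=\max_{j,x}E\big|e^{itH_{j,x}}-1\big|.
\end{equation}
The series converges in $L^1$ by (\ref{5.2}) below, and its distribution depends
only on $j$ and on $x$ modulo $j$. The function $\al$ is continuous, even and
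subadditive. We call $F$ \emph{non-arithmetic} if $\al(t)>0$ for all $t\neq0$.
We call it \emph{lattice with span one} if it is integer valued and $\al(t)>0$
for $0<|t|\leq\pi$. By Proposition \ref{prop6.1}, $\al(t)=0$ exactly when
$e^{itZ_1}$ is cohomologous to a constant. So these are the familiar conditions
for the ordinary sums of the $Z_n$'s.

When $\sig>0$ define polynomials $U_{m,N}$ by the identity of power series in $h$
\begin{equation}\label{2.4}
\exp\Big(\sum_{m\geq1}h^m\Big(p_{m+2}\frac{w^{m+2}}{\sig^{m+2}}+
\psi_m(N)\frac{w^m}{\sig^m}\Big)\Big)=1+\sum_{m\geq1}h^mU_{m,N}(w).
\end{equation}
Then $U_{m,N}$ depends on $N$ only through its residue modulo $Q^{m-1}$. With
$\Phi$ denoting the standard normal distribution function, set
\[
\cE_{r,N}(x)=\Phi(x)+\sum_{m=1}^rN^{-m/2}U_{m,N}\Big(-\frac d{dx}\Big)\Phi(x)
\quad\mbox{and}\quad W_N=\frac{S_N-N\brF}{\sig\sqrt N}.
\]

\begin{theorem}\label{thm2.4}
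(i) If $\al$ does not vanish identically then $\sig>0$. Whenever $\sig>0$ we
have $\sup_x|P(W_N\leq x)-\Phi(x)|\leq CN^{-1/2}$.

(ii) Let $F$ be non-arithmetic and $r\geq1$. If $r\geq2$ assume also that
$\al(t)\geq c|t|^{-b}$ for $|t|\geq1$, where $0\leq b<1/(r-1)$. Then
\[
\sup_{x\in\bbR}|P(W_N\leq x)-\cE_{r,N}(x)|=o(N^{-r/2}).
\]

(iii) Let $F$ be lattice with span one. Then for every $r\geq0$,
\[
\sup_{k\in\bbZ}\Big|\sig\sqrt NP(S_N=k)-
\cE'_{r,N}\Big(\frac{k-N\brF}{\sig\sqrt N}\Big)\Big|=O(N^{-(r+1)/2}).
\]
\end{theorem}

If the distribution of some $H_{j,x}$ has an absolutely continuous component,
then (ii) applies with $b=0$ and gives expansions of all orders.

Next, let $\sig>0$ and let $y$ be close to $\brF$. Denote by $s=s(y)$ the small
real solution of $\Pi'(s)=y$, and put $I(y)=sy-\Pi(s)$ and $\sig_s^2=\Pi''(s)$.

\begin{theorem}\label{thm2.5}
Suppose that $\sig>0$. There exists $\del_0>0$ with the following properties.

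(i) For $\brF\leq y\leq\brF+\del_0$ and $\la=s\sig_s\sqrt N$,
\[
P(S_N\geq Ny)=e^{-NI(y)+\Psi(s,N)}\,e^{\la^2/2}(1-\Phi(\la))\,(1+\ve_N(y)),
\]
where $|\ve_N(y)|\leq C(y-\brF+N^{-1/2})$.

(ii) If $F$ is non-arithmetic then $\ve_N(y)\to0$ uniformly in this range. In
particular, for each fixed $y\in(\brF,\brF+\del_0]$,
\[
P(S_N\geq Ny)\sim\frac{e^{\Psi(s,N)}}{s\sig_s\sqrt{2\pi N}}\,e^{-NI(y)}.
\]

(iii) If $F$ is lattice with span one then, uniformly over integers $k$ such
that $y=k/N$ satisfies $|y-\brF|\leq\del_0$,
\[
P(S_N=k)=\frac{e^{\Psi(s,N)}}{\sig_s\sqrt{2\pi N}}\,e^{-NI(y)}
\big(1+O(N^{-1})\big).
\]
\end{theorem}

Assertion (i) is Cram\'er's theorem for all deviations of size $o(N)$, and (ii)
and (iii) are the Bahadur--Rao asymptotics. Lower tails are obtained by changing
the sign of $F$. The theorem concerns a fixed neighborhood of $\brF$ and says
nothing about the values of $y$ outside it.

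\section{Auxiliary estimates}\label{sec3}

In this section the $q_j$'s are arbitrary injective maps and all constants
depend only on $\ell,K$ and $\te$. We begin by splitting the summands into
pieces which depend on finitely many innovations.

A \emph{window} is a set $I=[m-r,m+r]\cap\bbZ$ with $m\in\bbZ$ and an integer
$r\geq0$. We write $|I|=2r+1$ and denote by $3I$ the concentric window with
$3|I|$ points. Let $k_r(m)$ be the largest $k\in\{0,...,r+1\}$ such that
$\tau_{m+i}\leq r-|i|$ for all $|i|<k$. Let $X_r(m)\in\cA^\bbZ$ agree with $X(m)$
at the places $|i|<k_r(m)$ and equal a fixed symbol elsewhere. Then $k_r(m)$ and
$X_r(m)$ are $\cF_I$-measurable, and $k_r(m)$ is nondecreasing in $r$. Put
\[
\zeta_I=\te^{k_{r-1}(m)/(2\ell)}\,\bbI_{\{k_r(m)>k_{r-1}(m)\}}\ \mbox{ if }
r\geq1,\qquad\zeta_I=1\ \mbox{ if }r=0.
\]

A \emph{vertex} is a pair $v=(n,\bfr)$, where $n\geq1$ is its \emph{index} and
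$\bfr\in\{0,1,...\}^\ell$. Its windows are $I_j=[q_j(n)-r_j,q_j(n)+r_j]\cap\bbZ$.
Set $A_v=\bigcup_jI_j$, $\zeta_v=\prod_j\zeta_{I_j}\in[0,1]$ and
\[
F_v=\sum_{e\in\{0,1\}^\ell,\ e\leq\bfr}(-1)^{e_1+...+e_\ell}
F\big(X_{r_1-e_1}(q_1(n)),...,X_{r_\ell-e_\ell}(q_\ell(n))\big).
\]
Thus $F_v$ is a function of the innovations $\om_{q_j(n)+h}$, $j\leq\ell$,
$|h|\leq r_j$, and this function depends on $\bfr$ but not on $n$. Let $V_N$ be
the set of vertices with index at most $N$.

\begin{lemma}\label{lem3.1}
There are $K_1\geq1$ and $c_1\in(0,1]$ such that
\begin{equation}\label{3.1}
|F_v|\leq K_1\zeta_v^2,\quad\sum_{\bfr}\zeta_{(n,\bfr)}\leq K_1,\quad
E\zeta_I\leq K_1e^{-c_1|I|},\quad E\te^{k_r(m)}\leq K_1e^{-c_1r}.
\end{equation}
Furthermore, $S_N=\sum_{v\in V_N}F_v$ almost surely, and for $R\geq0$,
\begin{equation}\label{3.2}
\sum_{\max_jr_j\leq R}F_{(n,\bfr)}=F\big(X_R(q_1(n)),...,X_R(q_\ell(n))\big).
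\end{equation}
\end{lemma}

\begin{proof}
If $r_j\geq1$, pair the terms of $F_v$ which differ only in $e_j$. A pair
cancels unless $k_{r_j}(q_j(n))>k_{r_j-1}(q_j(n))$, and by Assumption
\ref{ass2.1}(ii) it is always bounded by $K\zeta_{I_j}^{2\ell}$. Together with
$|F_v|\leq2^\ell K$ this gives
$|F_v|\leq2^\ell K\min_j\zeta_{I_j}^{2\ell}\leq2^\ell K\zeta_v^2$.

The nondecreasing sequence $k_r(m)$ leaves each value at most once. Hence the
sum of $\zeta_I$ over the windows with a given center is at most
$1+(1-\te^{1/(2\ell)})^{-1}$, which gives the second inequality. The last two
follow from
\[
P(k_r(m)\leq r/2)\leq\sum_{|i|\leq r/2}P(\tau_{m+i}>r-|i|)\leq(r+1)K\te^{r/2}.
\]
The sum in (\ref{3.2}) telescopes. Since $k_R(m)\to\infty$, we obtain the
formula for $S_N$ by letting $R\to\infty$.
\end{proof}

Call two vertices $u,v$ adjacent if $A_u\cap A_v\neq\emptyset$. A \emph{polymer}
is a finite nonempty connected set $\gam$ of vertices, and
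$A_\gam=\bigcup_{v\in\gam}A_v$. From now on $a=c_1/24$.

A single rare event can make many of the $\zeta_v$, $v\in\gam$, of order one. The
next lemma deals with this by using probability only on a disjoint family of
windows and summing over the other vertices pointwise.

\begin{lemma}\label{lem3.2}
There exists $\ve\in(0,1)$ such that for every $x\in\bbZ$,
\begin{equation}\label{3.3}
\sum_{\gam:\,x\in A_\gam}e^{2a|A_\gam|}\,E\prod_{v\in\gam}(\ve\zeta_v^2)\leq a.
\end{equation}
\end{lemma}

\begin{proof}
Go through the windows of the vertices of $\gam$ in order of decreasing length,
and keep each one which is disjoint from those already kept. This produces a
family $\cI=\cI(\gam)$ of disjoint windows such that every window of $\gam$ lies
in $3I$ for some $I\in\cI$. Put $\|\cI\|=\sum_{I\in\cI}|I|$. Then
$|A_\gam|\leq3\|\cI\|$ and, since all $\zeta_I\leq1$,
\[
\prod_{v\in\gam}(\ve\zeta_v^2)\leq\prod_{I\in\cI}(\ve^{1/(2\ell)}\zeta_I)
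\prod_{v\in\gam}(\sqrt\ve\zeta_v).
\]
Fix $\cI$. If $\cI(\gam)=\cI$ and $(n,\bfr)\in\gam$ then
$q_1(n)\in\bigcup_{I\in\cI}3I$, which leaves at most $3\|\cI\|$ values of $n$.
By (\ref{3.1}), pointwise,
\[
\sum_{\gam:\,\cI(\gam)=\cI}\ \prod_{v\in\gam}(\sqrt\ve\zeta_v)\leq
\exp(3\sqrt\ve K_1\|\cI\|).
\]
Let $3\sqrt\ve K_1\leq c_1/4$. The variables $\zeta_I$, $I\in\cI$, are
independent and $6a=c_1/4$. So the polymers with $\cI(\gam)=\cI$ contribute to
(\ref{3.3}) at most
\begin{equation}\label{3.4}
\prod_{I\in\cI}\ve'e^{-c_1|I|/2},\quad\mbox{where }\ve'=K_1\ve^{1/(2\ell)}.
\end{equation}

Let $I^*$ consist of $3I$ and of all points $q_j(n)$ such that $q_i(n)\in3I$ for
some $i$. By injectivity $|I^*|\leq6\ell^2|I|$. Say that windows $I$ and $J$ are
linked if $3J\cap I^*\neq\emptyset$. This relation is symmetric. If two windows
of $\gam$ intersect or belong to the same vertex, and they lie in $3I$ and $3J$,
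then $I$ and $J$ are linked. Hence $\cI(\gam)$ is connected with respect to
links.

Consider the sum of (\ref{3.4}) over all connected families of at most $h$
windows which contain some $I$ with $x\in3I$, and let $T_h$ be its supremum over
$x$. Thus $T_0=0$. Removing $I$ from such a family leaves distinct connected
components, each of which contains a window $J$ with
$3J\cap I^*\neq\emptyset$. There are at most $3L$ windows $I$ with $|I|=L$ and
$x\in3I$. Therefore
\[
T_{h+1}\leq\ve'\sum_{L\geq1}3Le^{-c_1L/2}\exp(6\ell^2LT_h).
\]
Choose $\ve$ so small that $\ve'\sum_L3Le^{-c_1L/4}\leq a\ell^{-2}$. By induction
$T_h\leq a\ell^{-2}$ for all $h$, and (\ref{3.3}) follows.
\end{proof}

We will use the theorem of Koteck\'y and Preiss \cite{KP} in the following form.
Suppose that a countable set of objects $\gam$ carries a symmetric reflexive
relation of incompatibility, complex weights $w(\gam)$ and numbers
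$\mathsf a(\gam)\geq0$, and that for every $\gam$,
\begin{equation}\label{3.5}
\sum_{\gam'\text{ incompatible with }\gam}|w(\gam')|e^{2\mathsf a(\gam')}\leq
\mathsf a(\gam).
\end{equation}
For a finite set $\cB$ of objects let $\cZ(\cB)$ be the sum of $\prod w(\gam)$
over all pairwise compatible subfamilies of $\cB$. Then $\cZ(\cB)\neq0$. Take the
branch of $\ln\cZ(\cB)$ which is continuous in $w$ and vanishes at $w=0$, and put
$\Theta(\cC)=\sum_{\cB\subset\cC}(-1)^{|\cC\setminus\cB|}\ln\cZ(\cB)$. Then
$\Theta(\cC)=0$ unless $\cC$ is connected with respect to incompatibility, and
\begin{equation}\label{3.6}
\sum_{\cC}|\Theta(\cC)|\exp\Big(\sum_{\gam'\in\cC}\mathsf a(\gam')\Big)\leq
\mathsf a(\gam),
\end{equation}
where the sum is over finite $\cC$ having a member incompatible with $\gam$.

\begin{proposition}\label{prop3.3}
Let $\eta_v$ be complex $\cF_{A_v}$-measurable random variables with
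$|\eta_v|\leq\ve\zeta_v^2$, and set $\Xi(U)=E\prod_{v\in U}(1+\eta_v)$. Then for
every $N$ and every $U\subset V_N$,
\begin{equation}\label{3.7}
\Xi(U)=\exp\sum_{\gam\subset U}\phi(\gam),\quad\mbox{where}\quad
\phi(\gam)=\sum_{U'\subset\gam}(-1)^{|\gam\setminus U'|}\ln\Xi(U')
\end{equation}
and $\gam$ runs over polymers. For every $x\in\bbZ$,
\begin{equation}\label{3.8}
\sum_{\gam:\,x\in A_\gam}|\phi(\gam)|e^{a|A_\gam|}\leq1.
\end{equation}
\end{proposition}

\begin{proof}
Call polymers $\gam,\gam'$ incompatible if $A_\gam\cap A_{\gam'}\neq\emptyset$.
Put $w(\gam)=E\prod_{v\in\gam}\eta_v$ and $\mathsf a(\gam)=a|A_\gam|$. For each
$x\in\bbZ$ add an auxiliary object of weight zero whose set $A_\gam$ is $\{x\}$.
Lemma \ref{lem3.2} gives (\ref{3.5}).

Let $U$ be finite. Expand the product in $\Xi(U)$ and split each subset of $U$
into its connected components, which depend on disjoint sets of innovations.
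This shows that $\Xi(U)=\cZ(\{\gam:\gam\subset U\})$. The union of a connected
family of polymers is a polymer. Let $\phi(\gam)$ be the sum of $\Theta(\cC)$
over the families $\cC$ of polymers with union $\gam$. Then the first formula in
(\ref{3.7}) holds, and the second follows by M\"obius inversion. Inequality
(\ref{3.8}) follows from (\ref{3.6}) for the auxiliary object at $x$, since
$a\leq1$.

An infinite $U\subset V_N$ is exhausted by finite sets. We can pass to the limit
because $\sum_{v\in V_N}|\eta_v|\leq NK_1$ pointwise, while
$\sum_{\gam\subset V_N}|\phi(\gam)|\leq N$ by (\ref{3.8}) at the points
$q_1(1),...,q_1(N)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2.2}}]
Put $\rho=\ve/(2K_1)$. For $|z|\leq\rho$ the variables $\eta_v=e^{zF_v}-1$
satisfy $|\eta_v|\leq2\rho|F_v|\leq\ve\zeta_v^2$, and $\Xi(V_N)=M_N(z)$. Hence
$M_N(z)\neq0$. Write $\phi(\gam,z)$ for the corresponding $\phi(\gam)$, which is
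analytic in $z$. Let $\Gam_N$ be the set of polymers whose largest index is $N$.
Then
\begin{equation}\label{3.9}
\ln M_N(z)-\ln M_{N-1}(z)=\sum_{\gam\in\Gam_N}\phi(\gam,z),\qquad
\sum_{\gam\in\Gam_N}|\phi(\gam,z)|e^{a|A_\gam|}\leq1,
\end{equation}
where we used (\ref{3.8}) with $x=q_1(N)$. Thus $|\ln M_N(z)|\leq N$, and the
bound on cumulants is Cauchy's inequality.
\end{proof}

\section{Limiting cumulants}\label{sec4}

In this section $q_j(n)=jn$ and we prove Theorem \ref{thm2.3}. The main point is
that the small polymers in $\Gam_N$ depend only on the residue of $N$ modulo a
power of $Q$. Let $\Gam_N(k,L)$ be the set of $\gam\in\Gam_N$ with $|\gam|\leq k$
and $|A_\gam|\leq L$, and put $B=4\ell Q$.

\begin{lemma}\label{lem4.1}
Let $k,L\geq1$ and $N,N'>B^kL$, and suppose that $N\equiv N'$ modulo $Q^{k-1}$.
Then there is a bijection $\gam\mapsto\gam'$ from $\Gam_N(k,L)$ onto
$\Gam_{N'}(k,L)$ such that $\phi(\gam,z)=\phi(\gam',z)$.
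\end{lemma}

\begin{proof}
Put $b=2k\ell^kL$ and
\[
\Omega_N=\bbZ\cap\{uN+\be:\ u\in Q^{1-k}\bbZ,\ |\be|\leq b\}.
\]
Since $NQ^{1-k}>2b$, the representation $uN+\be$ is unique, and the order on
$\Omega_N$ is the lexicographic order of the pairs $(u,\be)$. The same is true
for $N'$. As $u(N'-N)\in\bbZ$, the formula $\iota(uN+\be)=uN'+\be$ defines an
increasing bijection $\iota:\Omega_N\to\Omega_{N'}$ with $\iota(0)=0$ and
$\iota(N)=N'$.

Let $\gam\in\Gam_N(k,L)$. All its windows have radius at most $L/2$. So the
indices $n,m$ of two adjacent vertices satisfy $|in-jm|\leq L$ for some
$i,j\leq\ell$, whence $|m-\frac ijn|\leq L$. Every vertex $(n,\bfr)\in\gam$ is
reached in at most $k-1$ steps from a vertex with index $N$. Hence
\[
n=uN+\be\quad\mbox{with}\quad u\in Q^{1-k}\bbZ,\quad|\be|\leq k\ell^{k-1}L.
\]
For $j\leq\ell$ and $|h|\leq r_j$ we have $|j\be+h|\leq b$. Therefore
$jn+h\in\Omega_N$ and
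\begin{equation}\label{4.1}
\iota(jn+h)=j\iota(n)+h.
\end{equation}

Set $\gam'=\{(\iota(n),\bfr):(n,\bfr)\in\gam\}$. Its indices are positive and the
largest one is $N'$. By (\ref{4.1}), the injective map $\iota$ sends
$A_{(n,\bfr)}$ onto $A_{(\iota(n),\bfr)}$. So it preserves adjacency and the
cardinality of $A_\gam$, and $\gam'\in\Gam_{N'}(k,L)$. Exchanging $N$ and $N'$
gives the inverse map. By (\ref{4.1}) again, $F_{(\iota(n),\bfr)}$ is obtained
from $F_{(n,\bfr)}$ by substituting $\om_{\iota(x)}$ for $\om_x$. The innovations
are i.i.d., so the families $\{F_v\}_{v\in\gam}$ and $\{F_v\}_{v\in\gam'}$ have
the same joint distribution. By (\ref{3.7}) this distribution determines
$\phi(\gam,z)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2.3}}]
Write $\phi(\gam,z)=\sum_k\phi_k(\gam)z^k$. If we take $\eta_v=e^{z_vF_v}-1$ with
separate variables $|z_v|\leq\rho$, then $\phi(\gam)$ is analytic in them, and by
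(\ref{3.7}) it vanishes when one of the $z_v$, $v\in\gam$, is zero. Hence
$\phi_k(\gam)=0$ for $k<|\gam|$. Put $d_k(N)=\sum_{\gam\in\Gam_N}\phi_k(\gam)$.
By (\ref{3.9}) and Cauchy's formula,
\begin{equation}\label{4.2}
\frac{\ka_k(S_N)}{k!}=\sum_{n=1}^Nd_k(n)\quad\mbox{and}\quad
\sum_{\gam\in\Gam_N}|\phi_k(\gam)|e^{a|A_\gam|}\leq\rho^{-k}.
\end{equation}

Let $N'\geq N$ and $N'\equiv N$ modulo $Q^{k-1}$. By Lemma \ref{lem4.1}, the
polymers with $|A_\gam|<NB^{-k}$ contribute equally to $d_k(N)$ and to
$d_k(N')$. Estimating the others by (\ref{4.2}) we get
$|d_k(N)-d_k(N')|\leq2\rho^{-k}\exp(-aNB^{-k})$. Thus $d_k$ converges along each
residue class. The limits form a function $\hat d_k$ of period $Q^{k-1}$, with
\[
|\hat d_k|\leq\rho^{-k}\quad\mbox{and}\quad
|d_k(N)-\hat d_k(N)|\leq2\rho^{-k}\exp(-aNB^{-k}).
\]
Let $p_k$ be the average of $\hat d_k$ over a period and set
\[
\psi_k(N)=\sum_{n=1}^N(\hat d_k(n)-p_k)+\sum_{n=1}^\infty(d_k(n)-\hat d_k(n)).
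\]
Then $\psi_k$ has period $Q^{k-1}$ and
$|\psi_k|\leq2\rho^{-k}(Q^{k-1}+B^k/a)$. The left hand side of (\ref{2.1}) is at
most
\[
\sum_{n>N}|d_k(n)-\hat d_k(n)|\leq2a^{-1}(B/\rho)^k\exp(-aNB^{-k}).
\]
This proves (\ref{2.1}) for a sufficiently large $C_0>1/\rho$. Since
$\exp(-NC_0^{-k})\leq C_AC_0^{kA}N^{-A}$, multiplying (\ref{2.1}) by $|z|^k$ and
summing gives (\ref{2.2}).

Finally, $X_r(n),...,X_r(\ell n)$ are independent when $2r<n$. So (\ref{3.1})
yields $EF(X(n),...,X(\ell n))\to\brF$, and $p_1=\lim ES_N/N=\brF$.
\end{proof}

\section{Convergence estimates}\label{sec5}

We continue with $q_j(n)=jn$. For real $s$ let $P_s$ be the probability measure
with density $e^{sS_N}/M_N(s)$, and let $E_s$ be the corresponding expectation.
We estimate the characteristic function of $S_N$ under $P_s$, first away from
the origin and then near it.

\subsection{Large frequencies}

\begin{proposition}\label{prop5.1}
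Let $|s|\leq\rho/2$ and $t\in\bbR$. Let $R$ be an integer with
$\max(\ell,a^{-1}\ln N)\leq R\leq N/(20\ell^2)$. Then
\begin{equation}\label{5.1}
\begin{split}
\frac{|M_N(s+it)|}{M_N(s)}&\leq C(1+|t|)Ne^{-aR}\\
&\quad+C\exp\Big(-c\frac NRe^{-C|s|R}\big(\al(t)-C|t|e^{-aR}\big)_+^2\Big),
\end{split}
\end{equation}
where the constants depend only on $\ell,K$ and $\te$.
\end{proposition}

The proof uses two lemmas, in which $s,t$ and $R$ are as above. Put
\[
Y_n=F\big(X_R(n),...,X_R(\ell n)\big),\quad S_N^R=\sum_{n=1}^NY_n,\quad
M_N^R(z)=Ee^{zS_N^R}.
\]
Then $Y_n$ depends only on the innovations in
$B_n=\bigcup_{h=1}^\ell[hn-R,hn+R]\cap\bbZ$.

\begin{lemma}\label{lem5.2}
We have $M_N^R(s)\leq eM_N(s)$ and, for $z=s+it$,
\[
|M_N(z)-M_N^R(z)|\leq2\rho^{-1}|z|Ne^{-aR}M_N^R(s).
\]
\end{lemma}

\begin{proof}
Call a vertex long if $\max_jr_j>R$ and short otherwise. By (\ref{3.2}), $S_N^R$
is the sum of $F_v$ over short $v\in V_N$. By (\ref{3.8}), the polymers in $V_N$
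which contain a long vertex contribute at most $Ne^{-aR}\leq1$ in absolute value
to the exponent in (\ref{3.7}). Taking $\eta_v=e^{sF_v}-1$ gives the first
assertion.

Let $T$ be the sum of $|F_v|$ over long $v\in V_N$. Since $ye^{y/2}\leq e^y-1$
for $y\geq0$,
\[
|e^{zS_N}-e^{zS_N^R}|\leq|z|Te^{\rho T/2}e^{sS_N^R}\leq
\rho^{-1}|z|(e^{\rho T}-1)e^{sS_N^R}.
\]
Apply Proposition \ref{prop3.3} with $\eta_v=e^{sF_v}-1$ for short $v$ and
$\eta_v=e^{\rho|F_v|}-1$ for long $v$. This gives
$Ee^{sS_N^R+\rho T}\leq M_N^R(s)\exp(Ne^{-aR})$, and the second assertion
follows.
\end{proof}

Let $\Delta_x$ be the difference between $S_N^R$ and its value after $\om_x$ is
replaced by an independent copy.

\begin{lemma}\label{lem5.3}
There are at least $N/(6\ell)$ points $x\in\bigcup_{n\leq N}B_n$ such that
\[
E|e^{it\Delta_x}-1|\geq\be:=\big(3^{-\ell}\al(t)-C|t|e^{-aR}\big)_+.
\]
\end{lemma}

\begin{proof}
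A change of $\om_x^{(i)}$ does not affect $X_r^{(i)}(in)$ when $r<|in-x|$. So by
(\ref{3.1}),
\begin{equation}\label{5.2}
E|Z_n-Z_n^{i,x}|\leq Ce^{-c_1|in-x|}.
\end{equation}
Define $H^R_{i,x}$ as in (\ref{2.3}) with all $X^{(h)}$ replaced by $X_R^{(h)}$.
Only the terms with $n\in\cN_i=\{n\in\bbZ:|in-x|\leq R\}$ are left in this sum.
Using (\ref{3.1}) for these terms and (\ref{5.2}) for the others, we obtain
\begin{equation}\label{5.3}
E|H_{i,x}-H_{i,x}^R|\leq CRe^{-c_1R}\leq Ce^{-aR}.
\end{equation}

Let $1\leq j\leq\ell$ and $(j-\frac23)N\leq x\leq(j-\frac13)N$. Then $\cN_i$ is a
nonempty subset of $[1,N]$ for $i\geq j$ and is disjoint from $[1,N]$ for $i<j$.
If $n\in\cN_i$ then $[hn-R,hn+R]$ lies within distance $2\ell R$ of $hx/i$. The
points $hx/i$, $h=1,...,\ell$, are at least $N/(3\ell)>4\ell R$ apart. Hence, for
fixed $i$, the $\ell$ arguments of the variables $Y_n$, $n\in\cN_i$, use $\ell$
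disjoint sets of innovations, and only the $i$-th set contains $x$. It follows
that the sets $\cN_i$ are disjoint and that
\[
\Delta_x=\sum_{i=j}^\ell\Delta_{x,i},
\]
where $\Delta_{x,i}$, the contribution of $\cN_i$, is distributed as
$H^R_{i,x}$. We do not need the joint distribution of these terms.

Put $\al_i=\max_yE|e^{itH_{i,y}}-1|$ and choose $j$ which maximizes $3^j\al_j$.
Then $\sum_{i>j}\al_i\leq\al_j/2$ and $\al_j\geq3^{1-\ell}\al(t)$. Take $x$ in the
above interval and in a residue class modulo $j$ on which the maximum $\al_j$ is
attained. There are at least $N/(6\ell)$ such $x$. By the triangle inequality
and (\ref{5.3}),
\[
E|e^{it\Delta_x}-1|\geq\al_j-\sum_{i>j}\al_i-C|t|e^{-aR}\geq
3^{-\ell}\al(t)-C|t|e^{-aR}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop5.1}}]
For $x$ from Lemma \ref{lem5.3} let $D_x$ be the union of those $B_n$, $n\leq N$,
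which contain $x$. Let $J_x$ be the set of $n\leq N$ with
$B_n\cap D_x\neq\emptyset$. Each $n\in J_x$ is within distance $3\ell R$ of a
point $hx/(ig)$ with $g,h,i\in\{1,...,\ell\}$. Hence $|J_x|\leq CR$, and $J_x$
meets $J_y$ for at most $CR$ values of $y$. So we can select at least $cN/R$ of
these $x$ with pairwise disjoint sets $J_x$. Their sets $D_x$ are then disjoint
too.

Let $E^*$ be the conditional expectation given all innovations outside the
selected sets $D_x$. Under it $S_N^R$ is a constant plus the sum of the
independent variables $G_x=\sum_{n\in J_x}Y_n$, and $|G_x|\leq CR$. Resampling
$\om_x$ changes $G_x$ by $\Delta_x$, which depends only on the innovations in
$D_x$ and on the new copy. Therefore, by Jensen's inequality,
\begin{align*}
|E^*e^{itG_x}|^2&\leq E^*\big|E(e^{itG_x}|\cF_{\bbZ\setminus\{x\}})\big|^2
=E\cos(t\Delta_x)\\
&=1-\tfrac12E|e^{it\Delta_x}-1|^2\leq1-\tfrac12\be^2.
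\end{align*}
If $\tilde G_x$ is a conditionally independent copy of $G_x$, then
\begin{align*}
1-\frac{|E^*e^{(s+it)G_x}|^2}{(E^*e^{sG_x})^2}
&=\frac{E^*\big(e^{s(G_x+\tilde G_x)}(1-\cos t(G_x-\tilde G_x))\big)}
{(E^*e^{sG_x})^2}\\
&\geq e^{-C|s|R}\big(1-|E^*e^{itG_x}|^2\big)\geq\tfrac12e^{-C|s|R}\be^2.
\end{align*}
Multiplying over the selected $x$ and taking expectations we obtain
\[
|M_N^R(s+it)|\leq M_N^R(s)\exp\big(-cNR^{-1}e^{-C|s|R}\be^2\big).
\]
Together with Lemma \ref{lem5.2} this gives (\ref{5.1}).
\end{proof}

We record two consequences. Taking $s=0$ and $R=\lceil\ln^2N\rceil$ we see that
for any $A,D,\eta>0$,
\begin{equation}\label{5.4}
M_N(it)=O(N^{-A})\quad\mbox{uniformly on }
\{t:|t|\leq N^D,\ \al(t)\geq N^{\eta-1/2}\}.
\end{equation}
Next take $R=\lceil3a^{-1}\ln N\rceil$ and choose $s_1\in(0,\rho/2]$ so that
$e^{-Cs_1R}\geq N^{-1/2}$ for large $N$. Then, on every compact set of $t$'s on
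which $\al>0$,
\begin{equation}\label{5.5}
E_se^{itS_N}=O(N^{-2})\quad\mbox{uniformly in $t$ and }|s|\leq s_1.
\end{equation}
The number $s_1$ does not depend on the compact set.

\subsection{Small frequencies}

Let $\sig>0$. For small real $s$ put
\[
W_{N,s}=\frac{S_N-N\Pi'(s)}{\sig_s\sqrt N}\quad\mbox{and}\quad
f_{N,s}(t)=E_se^{itW_{N,s}}.
\]

\begin{lemma}\label{lem5.4}
For each $r\geq0$ there are $s_0,\del,C>0$ such that, if $|s|\leq s_0$ and
$1+|t|\leq\del\sqrt N$, then
\[
\Big|f_{N,s}(t)-e^{-t^2/2}\Big(1+\sum_{m=1}^rN^{-m/2}U_{m,N,s}(it)\Big)\Big|
\leq CN^{-(r+1)/2}|t|e^{-t^2/4}.
\]
Here $U_{m,N,s}$ are real polynomials of degree at most $3m$, without constant
term and with coefficients bounded uniformly in $N$ and $s$. The polynomial
$U_{1,N,s}$ is odd, and $U_{m,N,0}=U_{m,N}$.
\end{lemma}

\begin{proof}
Take $s_0\leq\rho_{r+1}/2$ so small that $\sig_s\geq\sig/2$ for $|s|\leq s_0$. Fix
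$N,s,t$, put $w=it/\sig_s$, and consider the analytic function
\[
g(h)=\frac{\Pi(s+hw)-\Pi(s)-hw\Pi'(s)}{h^2}+\frac{t^2}2+\Psi(s+hw,N)-\Psi(s,N)
\]
on the disc $|h|\leq h_0=2\del/(1+|t|)$, with $\del$ small. The Taylor
coefficients of $e^{g(h)}$ define $U_{m,N,s}(it)$. This is (\ref{2.4}) with the
Taylor coefficients of $\Pi$ and $\Psi$ taken at $s$, so the stated properties
of the polynomials hold.

On this disc $|g(h)|\leq C|h|(|t|+|t|^3)\leq C\del|t|(1+|t|)$. Hence
$|e^{g(h)}-1|\leq C|t|e^{t^2/8}$ if $\del$ is small enough. As
$N^{-1/2}\leq h_0/2$, Cauchy's inequalities show that $e^{g(N^{-1/2})}$ differs
from its Taylor polynomial of degree $r$ by at most
$C|t|e^{t^2/8}(1+|t|)^{r+1}N^{-(r+1)/2}$. The error term in (\ref{2.2}) with
$A=r+1$ is analytic, so its derivative is $O(N^{-r-1})$ on a smaller disc.
Consequently
\[
f_{N,s}(t)=\exp\big(-t^2/2+g(N^{-1/2})+O(|t|N^{-r-1})\big),
\]
and the lemma follows.
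\end{proof}

\subsection{Proof of Theorem \ref{thm2.4}}

Suppose that $\sig=0$. Then $\Var S_N$ is bounded by (\ref{2.1}), and so
$|M_N(it)|\geq1/2$ for all $N$ and all small $t$. By (\ref{5.4}), $\al$ vanishes
near $0$, and being subadditive it vanishes everywhere. This proves the first
part of (i).

Let $\sig>0$. Esseen's inequality (\cite{Fe}, XVI.3) states the following. If
$G$ has bounded variation and a bounded derivative, with $G(-\infty)=0$ and
$G(\infty)=1$, then for any random variable $W$ and any $T>0$,
\begin{equation}\label{5.6}
\sup_x|P(W\leq x)-G(x)|\leq\frac1\pi\int_{-T}^T
\Big|Ee^{itW}-\int e^{itx}dG(x)\Big|\frac{dt}{|t|}+\frac{24\sup|G'|}{\pi T}.
\end{equation}
We apply it to $W_N=W_{N,0}$ and $G=\cE_{r,N}$. The derivative of $G$ is bounded
uniformly in $N$, and its Fourier--Stieltjes transform is the approximation in
Lemma \ref{lem5.4}. Taking $r=0$ and $T=\del\sqrt N/2$ completes the proof of
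(i).

For (ii) take $T=\Lambda\sig N^{r/2}$ with a fixed large $\Lambda$. The range
$|t|\leq\del\sqrt N/2$ contributes $O(N^{-(r+1)/2})$ to the integral. In the
remaining range the transform of $G$ is exponentially small, and
$u=t/(\sig\sqrt N)$ satisfies $\del/(2\sig)\leq|u|\leq\Lambda N^{(r-1)/2}$. There
$\al(u)\geq c$ if $r=1$, and $\al(u)\geq cN^{-b(r-1)/2}$ if $r\geq2$. Since
$b(r-1)<1$, (\ref{5.4}) shows that this range contributes $O(N^{-A})$ for every
$A$. Thus
\[
\limsup_{N\to\infty}N^{r/2}\sup_x|P(W_N\leq x)-\cE_{r,N}(x)|\leq C/\Lambda
\]
with $C$ independent of $\Lambda$, and (ii) follows.

For (iii) write $x=(k-N\brF)/(\sig\sqrt N)$ and
\begin{equation}\label{5.7}
\sig\sqrt NP(S_N=k)=\frac1{2\pi}\int_{|t|\leq\pi\sig\sqrt N}e^{-itx}f_{N,0}(t)dt.
\end{equation}
Compare this with the inversion formula for $\cE'_{r,N}(x)$, using Lemma
\ref{lem5.4} for $|t|\leq\del\sqrt N/2$ and (\ref{5.4}) for the other $t$. \qed

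\subsection{Proof of Theorem \ref{thm2.5}}

Take $s_0$ from Lemma \ref{lem5.4} with $r=1$. Choose $\del_0$ so that
$|s(y)|\leq\min(s_0,s_1)$ when $|y-\brF|\leq\del_0$. All estimates below are
uniform in such $y$, and $|s|\leq C|y-\brF|$. By (\ref{2.2}),
\begin{equation}\label{5.8}
M_N(s)e^{-sNy}=e^{-NI(y)+\Psi(s,N)}(1+O(N^{-2})).
\end{equation}
For $y\geq\brF$ we have $\la\geq0$ and
\[
P(S_N\geq Ny)=M_N(s)e^{-sNy}E_s\chi(W_{N,s}),\quad\mbox{where }
\chi(x)=e^{-\la x}\bbI_{\{x\geq0\}}.
\]
The function $\chi$ has total variation at most $2$, and
\[
m(\la):=\int\chi\,d\Phi=e^{\la^2/2}(1-\Phi(\la))\geq c(1+\la)^{-1}.
\]
By Lemma \ref{lem5.4} and (\ref{5.6}), $P_s(W_{N,s}\leq x)=\Phi(x)+O(N^{-1/2})$
uniformly in $x$. Integration by parts gives
$E_s\chi(W_{N,s})=m(\la)+O(N^{-1/2})$. The relative error is
$O((1+\la)N^{-1/2})=O(s+N^{-1/2})$, which proves (i).

If $F$ is non-arithmetic, repeat the proof of Theorem \ref{thm2.4}(ii) with
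$r=1$ under $P_s$, using (\ref{5.5}) in place of (\ref{5.4}). This gives
\[
P_s(W_{N,s}\leq x)=\Phi(x)+N^{-1/2}G_1(x)+o(N^{-1/2}),\quad
G_1=U_{1,N,s}(-\tfrac d{dx})\Phi.
\]
Since $|G_1'(x)|\leq Ce^{-|x|}$ we have $|\int\chi\,dG_1|\leq C(1+\la)^{-1}$.
Hence $E_s\chi(W_{N,s})=m(\la)(1+O(N^{-1/2}))+o(N^{-1/2})$. As
$m(\la)\geq cN^{-1/2}$, we get $\ve_N\to0$ uniformly. The second claim in (ii)
follows from $m(\la)\sim(\la\sqrt{2\pi})^{-1}$ as $\la\to\infty$.

In the lattice case $P(S_N=k)=M_N(s)e^{-sNy}P_s(W_{N,s}=0)$. Apply the inversion
formula (\ref{5.7}) under $P_s$ at $x=0$, together with Lemma \ref{lem5.4} for
$r=1$ and (\ref{5.5}). The odd polynomial $U_{1,N,s}$ contributes nothing, so
$\sig_s\sqrt NP_s(W_{N,s}=0)=(2\pi)^{-1/2}+O(N^{-1})$. Now (iii) follows from
(\ref{5.8}). \qed

\section{Special cases, extensions and concluding remarks}\label{sec6}

\subsection{Markov chains and dynamical systems}\label{sec6.1}

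The two codings below are standard instances of coupling from the past. The
second is a variant of the construction in \cite{CFF}. In each case we give a
rule which produces the next values of $\xi$ from its past and a fresh
innovation, with the correct conditional distribution. Starting from the
stationary process $\xi$, we draw the innovations of the different steps
independently, each from its distribution conditioned on producing the observed
step. The resulting sequence $\om$ is i.i.d., and
\begin{equation}\label{6.1}
\begin{gathered}
\om\mbox{ is the image of $(\xi,\upsilon)$ under a map commuting with the
shift,}\\
\mbox{where $\upsilon$ is an i.i.d. sequence independent of }\xi.
\end{gathered}
\end{equation}
It then remains to recover $\xi_0$ from finitely many innovations.

\emph{Doeblin chains.} Let $\xi$ be a stationary Markov chain whose $m$-step
transition probabilities satisfy $P^m(x,\cdot)\geq\del\nu$ for all $x$, where
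$0<\del<1$ and $\nu$ is a probability measure. Let $\om_n=(b_n,c_n,u_n)$ consist
of a fair bit, a coin with $P(c_n=1)=\del$ and a uniform variable. The bits are
taken independent of $\xi$. Call $n$ marked if $b_n=1$ and
$b_{n-1}=...=b_{n-m}=0$. Marked times are more than $m$ apart.

At a marked $n$ use $u_n$ to draw $\xi_{n+m}$ from $\nu$ if $c_n=1$, and from
$(P^m(\xi_n,\cdot)-\del\nu)/(1-\del)$ otherwise. Use it also to fill in the
intermediate states according to their conditional distribution. Every other
transition $\xi_n\to\xi_{n+1}$ is made by means of $u_n$. Then $\xi_0$ is
determined by $\om_{n-m},...,\om_0$, where $n\leq-m$ is the last marked time with
$c_n=1$. So Assumption \ref{ass2.1}(i) holds. Condition (ii) holds for every
bounded measurable function of the $\ell$ current states.

\emph{Gibbs measures.} Let $\xi$ be the coordinate process of a Gibbs measure
with a H\"older potential on a topologically mixing subshift of finite type
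(see \cite{Bow}). The conditional probabilities
$g(b\,|\,\xi_{n-1},\xi_{n-2},...)$ of $\xi_n=b$ are at least some $2\del>0$ for
all admissible successors $b$ of $\xi_{n-1}$. They change by an amount
exponentially small in $k$ when the past is changed beyond its last $k$ symbols.

Let $\om_n=(c_n,\varphi_n,u_n)$ with $c_n,u_n$ as above, and with $\varphi_n$
uniformly distributed among the maps which send every symbol to an admissible
successor. If $c_n=1$ put $\xi_n=\varphi_n(\xi_{n-1})$. Otherwise draw $\xi_n$
from the residual kernel $\tilde g$ as follows. Let $g_k(b)$ be the infimum of
$\tilde g(b\,|\,\cdot)$ over admissible pasts with the given last $k$ symbols,
and let $g_0=0$. Cut $[0,1)$ into intervals of lengths $g_k(b)-g_{k-1}(b)$,
arranged in order of increasing $k$, and take the symbol $b$ whose interval
contains $u_n$. Then $\xi_n$ is determined by $\om_n$ and the last $K_n\geq1$
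symbols, where $K_n$ is a function of $\om_n$ with an exponential tail and
$K_n=1$ if $c_n=1$.

Choose $m$ such that any two symbols are joined by a path of length $m$, and fix
a symbol $o$. For $i=1,...,m$ let $\varphi^i$ send each symbol, whenever
possible, to a successor from which $o$ is reached in exactly $m-i$ steps. Then
$\varphi^m\circ\cdots\circ\varphi^1\equiv o$. Define a Markov chain by $L_0=0$
and $L_{k+1}=\max(L_k,K_{-k})-1$. By induction, $\xi_0$ is determined by
$\om_{-k+1},...,\om_0$ and $\xi_{-k-L_k},...,\xi_{-k}$.

Stop at the first $k$ such that $L_k=0$ and the $m$ updates ending at time $-k$
have $c_n=1$ and use the maps $\varphi^1,...,\varphi^m$. Then $\xi_{-k}=o$, and
we can take $\tau_0=k+m$. For some $\vartheta>1$ we have
$E(\vartheta^{L_{k+1}}|L_k)\leq\vartheta^{L_k-1}+C$, so the return times of $L_k$
to a fixed finite set have exponential tails. From that set the stopping occurs
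within a bounded number of steps with probability bounded below. Hence $\tau_0$
has an exponential tail.

A H\"older function on the $\ell$-th power of the subshift extends to a H\"older
function on $(\cA^\bbZ)^\ell$, so Assumption \ref{ass2.1} holds. By means of
Markov partitions our theorems apply to the sums
$\sum_{n\leq N}G(T^nx,...,T^{\ell n}x)$, where $G$ is H\"older continuous, $T$ is
an Axiom A diffeomorphism on a mixing basic set or a mixing expanding map, and
$x$ has a Gibbs distribution.

Assumption \ref{ass2.1}(i) also holds for every stationary irreducible aperiodic
chain on a countable space whose return times have exponential tails. This is a
theorem of Angel and Spinka \cite{AS}.

\subsection{The arithmetic conditions}

Let $\hat\om=(\om^{(1)},...,\om^{(\ell)})$ and let $\hat T$ shift the $j$-th
sequence by $j$ places, so that $Z_n=Z_0\circ\hat T^n$.

\begin{proposition}\label{prop6.1}
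We have $\al(t)=0$ if and only if there are a constant $\la$ and a measurable
function $u(\hat\om)$ with $|u|=1$ such that, almost surely,
\begin{equation}\label{6.2}
e^{itZ_1}\,u\circ\hat T=\la u.
\end{equation}
Under (\ref{6.1}) any such $u$ is a function of $X^{(1)}(0),...,X^{(\ell)}(0)$.
\end{proposition}

So for Doeblin chains and Gibbs measures the zeros of $\al$ are described by the
usual cohomological equation for $T\times T^2\times\cdots\times T^\ell$, where
$T$ is the shift, with no reference to the coding.

\begin{proof}
Suppose that (\ref{6.2}) holds. Then $\exp(it\sum_{-M<n\leq M}Z_n)$ equals
$\la^{2M}(u\circ\hat T^{-M})/(u\circ\hat T^M)$. Approximating $u$ by functions of
finitely many innovations, we see that the effect of resampling $\om_x^{(j)}$ on
this expression tends to zero in probability as $M\to\infty$. Hence
$e^{itH_{j,x}}=1$ almost surely.

Conversely, let $\al(t)=0$ and let $\hat\om'$ be an independent copy of
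$\hat\om$. Let $\hat\om^{[k]}$ take the innovations $\om_x^{(j)}$ with $x\leq jk$
from $\hat\om$ and the others from $\hat\om'$. By (\ref{3.1}) the series
\[
Y=\sum_{n\leq0}\big(Z_n(\hat\om^{[0]})-Z_n(\hat\om)\big)+
\sum_{n\geq1}\big(Z_n(\hat\om^{[0]})-Z_n(\hat\om')\big)
\]
converges in $L^1$, and
\[
Y\circ(\hat T\times\hat T)-Y+Z_1(\hat\om)-Z_1(\hat\om')=
\sum_{n\in\bbZ}\big(Z_n(\hat\om^{[1]})-Z_n(\hat\om^{[0]})\big).
\]
Changing one innovation at a time, we write the right hand side as a finite sum
of variables each distributed as some $H_{j,x}$. So $t$ times it lies in
$2\pi\bbZ$. This means that the Hilbert--Schmidt operator with kernel
$e^{itY(\hat\om,\hat\om')}$ commutes with the unitary operator
$g\mapsto e^{itZ_1}g\circ\hat T$. A unitary operator which commutes with a
nonzero compact operator has an eigenfunction $u$. By ergodicity $|u|$ is
constant, and (\ref{6.2}) follows.

Under (\ref{6.1}) write $u=u(\hat\xi,\hat\upsilon)$, and let $\hat\upsilon'$ be
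an independent copy of $\hat\upsilon$. By (\ref{6.2}) the function
$u(\hat\xi,\hat\upsilon)\overline{u(\hat\xi,\hat\upsilon')}$ is invariant for a
factor of a Bernoulli shift, so it is a constant of modulus one. Its expectation
is $E|E(u|\hat\xi)|^2\geq0$. Hence the constant is $1$, and $u$ does not depend
on $\hat\upsilon$.
\end{proof}

\subsection{Independent case}

The dependence of $\Psi$ on $N$ is present already in the simplest count of
double recurrences. Let $\xi_n=\om_n$ be independent fair bits and
$S_N=\sum_{n\leq N}\xi_n\xi_{2n}$. Here $H_{2,2}$ takes the values $0$ and
$\pm1$, so $F$ is lattice with span one. A direct computation gives
\[
\Var S_N=\frac{3N}{16}+\frac18\Big\lfloor\frac N2\Big\rfloor
=\frac N4-\frac1{16}\bbI_{\{N\text{ is odd}\}}.
\]
Thus the term of order $N^{-1}$ in Theorem \ref{thm2.4}(iii) is different for
even and for odd $N$.

For small real $s\neq0$ the sequence $\Psi(s,N)$ is not periodic. Indeed, as in
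\cite{KV2} and \cite{CCGR}, the sum splits into independent sums along the
chains $m,2m,4m,...$ with odd $m$. If $2^v$ is the largest power of $2$ dividing
$N$, it follows that
\[
\frac{M_N(s)}{M_{N-1}(s)}=\frac{\Lambda_{v+1}}{\Lambda_v},\quad\mbox{where }
\Lambda_v=E\exp\Big(s\sum_{i=1}^v\xi_i\xi_{i+1}\Big)=b_1\la_1^v+b_2\la_2^v.
\]
Here $\la_1>|\la_2|>0$ are the eigenvalues of the symmetric matrix
$\frac12\left(\begin{smallmatrix}1&1\\1&e^s\end{smallmatrix}\right)$, and
$b_1,b_2>0$ because $(1,1)$ is not an eigenvector. So $\Lambda_{v+1}/\Lambda_v$
is not eventually constant. If $\Psi(s,\cdot)$ had a period $p$, then by
(\ref{2.2}) the ratio $M_N(s)/M_{N-1}(s)$ would converge along the multiples of
$p$. This is impossible, since every large $v$ occurs infinitely often among
them. A convergent uniform limit of periodic sequences is constant. Hence the
prefactor $e^{\Psi(s,N)}$ in Theorem \ref{thm2.5} has no limit as $N\to\infty$.

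\subsection{Nonlinear functions $q_j$}

For general $q_j$'s we do not claim a formula like (\ref{2.2}), but the limit
theorems remain true when stated in terms of $M_N$ itself. Consider the
following condition: $\ell\geq2$, the $q_j$'s are strictly increasing, and for
some $\eta>0$, all $j<\ell$ and all large $n$,
\begin{equation}\label{6.3}
\min\big(q_{j+1}(n)-q_j(n),\ q_\ell(n+1)-q_\ell(n),\
q_\ell(n)-q_{\ell-1}(2n)\big)\geq n^\eta.
\end{equation}
It holds, for instance, if $q_j(n)=jn$ for $j\leq k<\ell$ and the remaining
$q_j$'s are increasing nonlinear polynomials of increasing degrees. Put
$\al_*(t)=E|e^{it(Z_0-Z_0')}-1|$, where $Z_0'$ is obtained from $Z_0$ by replacing
$X^{(\ell)}$ with an independent copy.

\begin{theorem}\label{thm6.2}
Let the $q_j$'s be injective and let $\liminf N^{-1}\Var S_N>0$. Replace $\Pi$ by
$N^{-1}\ln M_N$ and $\Psi$ by $0$, and accordingly replace $p_k$, $\brF$ and
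$\sig^2$ by $\ka_k(S_N)/(k!N)$, $N^{-1}ES_N$ and $N^{-1}\Var S_N$. Then the
estimates in Theorems \ref{thm2.4}(i) and \ref{thm2.5}(i) hold for large $N$.
Under (\ref{6.3}), assertions (ii) and (iii) of both theorems hold too, with
$\al_*$ in place of $\al$.
\end{theorem}

\begin{proof}
Now (\ref{2.2}) holds with no error term. Lemma \ref{lem5.4} uses only that $\Pi$
and $\Psi$ are analytic and bounded on a fixed disc and that $\Pi''(0)$ is
bounded below. These facts are provided by Theorem \ref{thm2.2} and the
hypothesis. This proves the first claim.

For the second claim we need (\ref{5.4}) and (\ref{5.5}) with $\al_*$. Define
$Y_n$ and $B_n$ with $q_h(n)$ in place of $hn$. Lemma \ref{lem5.2} is unchanged.
Let $N$ be large, $R\leq N^{\eta/2}$ and $N/2\leq n\leq N$. By (\ref{6.3}) the
windows of $Y_n$ are disjoint, and the last one meets no other $B_m$, $m\leq N$.
So resampling the whole last window changes only $Y_n$. By (\ref{3.1}) the
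change $\Delta$ satisfies $E|e^{it\Delta}-1|\geq\al_*(t)-C|t|e^{-aR}$.

Repeat the proof of Proposition \ref{prop5.1} with this window in place of
$\{x\}$ and with $B_n$ in place of $D_x$. By injectivity each set
$J_n=\{m\leq N:B_m\cap B_n\neq\emptyset\}$ has at most $CR$ elements and meets at
most $CR^2$ other such sets. We obtain (\ref{5.1}) with $\al_*$ and $N/R^2$ in
place of $\al$ and $N/R$. This still implies (\ref{5.4}) and (\ref{5.5}), and the
rest of Section \ref{sec5} applies without change.
\end{proof}

\begin{thebibliography}{CCGR}
\itemsep=\smallskipamount

\bibitem{AS}
O. Angel and Y. Spinka, {\em Markov chains with exponential return times are
finitary}, Ergod. Th. Dynam. Sys. 41 (2021), 2918--2926.

\bibitem{BR}
R.R. Bahadur and R. Ranga Rao, {\em On deviations of the sample mean}, Ann.
Math. Statist. 31 (1960), 1015--1027.

\bibitem{Bow}
R. Bowen, {\em Equilibrium States and the Ergodic Theory of Anosov
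Diffeomorphisms}, Lecture Notes in Math. 470, Springer, Berlin, 1975.

\bibitem{CCGR}
G. Carinci, J.-R. Chazottes, C. Giardin\`a and F. Redig, {\em Nonconventional
averages along arithmetic progressions and lattice spin systems}, Indag. Math.
23 (2012), 589--602.

\bibitem{CFF}
F. Comets, R. Fern\'andez and P.A. Ferrari, {\em Processes with long memory:
regenerative construction and perfect simulation}, Ann. Appl. Probab. 12 (2002),
921--943.

\bibitem{Fe}
W. Feller, {\em An Introduction to Probability Theory and Its Applications},
vol. II, 2nd ed., Wiley, New York, 1971.

\bibitem{FMN}
V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, {\em Mod-$\phi$ Convergence:
Normality Zones and Precise Deviations}, Springer, Cham, 2016.

\bibitem{FL}
K. Fernando and C. Liverani, {\em Edgeworth expansions for weakly dependent
random variables}, Ann. Inst. H. Poincar\'e Probab. Statist. 57 (2021), 469--505.

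\bibitem{Fur}
H. Furstenberg, {\em Nonconventional ergodic averages}, Proc. Symp. Pure Math.
50 (1990), 43--56.

\bibitem{Ha1}
Y. Hafouta, {\em Stein's method for nonconventional sums}, Electron. Commun.
Probab. 23 (2018); arXiv:1704.01094.

\bibitem{Ha2}
Y. Hafouta, {\em Nonconventional moderate deviations theorems and exponential
concentration inequalities}, Ann. Inst. H. Poincar\'e Probab. Statist. 56
(2020), 428--448.

\bibitem{Ha3}
Y. Hafouta, {\em A local limit theorem for number of multiple recurrences
generated by some mixing processes with applications to Young towers},
arXiv:2003.08528.

\bibitem{HK1}
Y. Hafouta and Yu. Kifer, {\em Berry--Esseen type estimates for nonconventional
sums}, Stoch. Proc. Appl. 126 (2016), 2430--2464.

\bibitem{HK2}
Y. Hafouta and Yu. Kifer, {\em A nonconventional local limit theorem}, J.
Theoret. Probab. 29 (2016), 1524--1553.

\bibitem{HK3}
Y. Hafouta and Yu. Kifer, {\em Nonconventional Limit Theorems and Random
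Dynamics}, World Scientific, Singapore, 2018.

\bibitem{HH}
H. Hennion and L. Herv\'e, {\em Limit Theorems for Markov Chains and Stochastic
Properties of Dynamical Systems by Quasi-Compactness}, Lecture Notes in Math.
1766, Springer, Berlin, 2001.

\bibitem{Ki}
Yu. Kifer, {\em Nonconventional limit theorems}, Probab. Th. Rel. Fields 148
(2010), 71--106.

\bibitem{KV1}
Yu. Kifer and S.R.S. Varadhan, {\em Nonconventional limit theorems in discrete
and continuous time via martingales}, Ann. Probab. 42 (2014), 649--688.

\bibitem{KV2}
Yu. Kifer and S.R.S. Varadhan, {\em Nonconventional large deviations theorems},
Probab. Th. Rel. Fields 158 (2014), 197--224.

\bibitem{KP}
R. Koteck\'y and D. Preiss, {\em Cluster expansion for abstract polymer models},
Comm. Math. Phys. 103 (1986), 491--498.

\bibitem{Ott}
S. Ott, {\em Weak mixing and analyticity of the pressure in the Ising model},
Comm. Math. Phys. 377 (2020), 675--696.

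\end{thebibliography}

\end{document}
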